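\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,esint,hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\N}{\widetilde N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
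\numberwithin{equation}{section}

\begin{document}
\title{Boundary value problems in Lipschitz domains\\ for equations with critical lower order coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the operator $\cL u=-\dive(A\nabla u+bu)+c\nabla u+du$ in a bounded Lipschitz domain in $\bR^n$, $n\geq3$, with $b,c\in L^n$ and $d\in L^{n/2}$ of arbitrary size. For every $A$ and $p$ for which the $R_p$ Regularity problem is solvable for the principal part, we give a necessary and sufficient condition for $R_p$ to be well posed for $\cL$. We do the same for the $D_{p'}$ Dirichlet problem for $\cL^t$. The results extend to Lorentz spaces and, under sign conditions and exactly for $p\leq n-1$, to weak $L^n$. As a consequence, Sakellaris' theorem on $R_2$ remains true when $A$ and $b$ are square Dini continuous, $c\in L^n$ and, if $n\geq4$, $d\in L^{n/2}$, with constants that depend on $c$ and $d$ only through their norms. The square Dini condition is optimal, and $d\in L^{3/2}$ does not suffice when $n=3$.
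\end{abstract}

\section{Introduction}
Let $\Omega\subseteq\bR^n$, $n\geq3$, be a bounded Lipschitz domain, scaled so that $\diam(\Omega)=1$. This paper concerns the Regularity and the Dirichlet problem for the operators
\[
\cL u=-\dive(A\nabla u+bu)+c\nabla u+du,\qquad \cL^tu=-\dive(A^t\nabla u+cu)+b\nabla u+du.
\]
The coefficients are real, and they are defined only in $\Omega$. The matrix $A$ need not be symmetric, and for some $\lambda>0$ it satisfies
\begin{equation}\label{eq:el}
A(x)\zeta\cdot\zeta\geq\lambda|\zeta|^2,\qquad |A(x)|\leq\lambda^{-1},\qquad x\in\Omega,\ \zeta\in\bR^n.
\end{equation}
We write $\cL_0u=-\dive(A\nabla u)$ for the principal part.

Sakellaris \cite{Sak} proved that $R_2$ for $\cL$ and $D_2$ for $\cL^t$ are uniquely solvable when $A$ and $b$ are H\"older continuous, $c,d\in L^s$ for some $s>n$, and
\begin{equation}\label{eq:sign}
d\geq\dive b\qquad\text{or}\qquad d\geq\dive c
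\end{equation}
as distributions. Our first theorem takes the hypotheses on the coefficients to their natural limits. Below, $L^{n,q}$ is the Lorentz space, so $L^{n,n}=L^n$. A modulus of continuity is a concave nondecreasing function $\omega$ with $\omega(0+)=0$. The averaged nontangential maximal function $\N$ and the boundary value problems are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{Main}
Let $b$ be bounded, and suppose that, for some modulus of continuity $\omega$,
\begin{equation}\label{eq:Dini}
|A(x)-A(y)|+|b(x)-b(y)|\leq\omega(|x-y|),\qquad\int_0^1\omega(t)^2\,\frac{dt}t<\infty.
\end{equation}
Let $c\in L^{n,q}(\Omega)$ for some $q\in[n,\infty)$. Let $d\in L^{n/2,\infty}(\Omega)$ if $n\geq4$, and $d\in L^r(\Omega)$ for some $r>3/2$ if $n=3$. If \eqref{eq:sign} holds, then there is $\e>0$ with the following property. For $1<p<2+\e$ and $f\in W^{1,p}(\partial\Omega)$, exactly one $u\in W^{1,2}_{\loc}(\Omega)$ satisfies $\cL u=0$, $\N(\nabla u)\in L^p(\partial\Omega)$ and $u\to f$ nontangentially, and
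\begin{equation}\label{eq:Rp}
\|\N(\nabla u)\|_{L^p(\partial\Omega)}\leq C\|f\|_{W^{1,p}(\partial\Omega)}.
\end{equation}
The constant depends on $n,p,q,r,\lambda,\omega,\|b\|_\infty$, the norms of $c$ and $d$, and the Lipschitz character of $\Omega$.

If $d\geq\dive c$ and the negative part $d_-$ belongs to $L^{n/2}(\Omega)$, then for $1<p\leq2$ it suffices that $c\in L^{n,\infty}(\Omega)$, with $C$ depending also on $\|d_-\|_{n/2}$.
\end{thm}

We deduce this from a characterization which needs no continuity of the coefficients and which covers all exponents. Set $m=|b|+|c|+|d|^{1/2}$, fix $q\in[n,\infty)$ and $K>0$, and consider the following two hypotheses.
\begin{itemize}
\item[(H1)] $1<p<\infty$ and $\|m\|_{n,q}\leq K$.
\item[(H2)] $1<p\leq n-1$, $\|m\|_{n,\infty}\leq K$, and there are vector fields $\beta,\gamma$ with $\|\beta\|_{n,q},\|\gamma\|_{n,q}\leq K$ such that $d\geq\dive(b-\beta)$ and $d\geq\dive(c-\gamma)$.
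\end{itemize}
In particular, (H1) allows all $b,c\in L^n$ and $d\in L^{n/2}$. Let $h\in W_0^{1,2}(\Omega)$ be the solution of
\begin{equation}\label{eq:h}
\cL_0h=\dive b-d.
\end{equation}

\begin{thm}\label{Reg}
Suppose that $\cL_0$ has property $(R_p)$, and that {\rm(H1)} or {\rm(H2)} holds. Then $R_p$ is well posed for $\cL$ if and only if both of the following hold.
\begin{enumerate}[\rm(i)]
\item The only solution $u\in W_0^{1,2}(\Omega)$ of $\cL u=0$ is $u=0$.
\item There is $C_1$ such that $\|f\,\N(\nabla h)\|_{L^p(\partial\Omega)}\leq C_1\|f\|_{W^{1,p}(\partial\Omega)}$ for all Lipschitz $f$.
\end{enumerate}
The constant in \eqref{eq:Rp} then depends only on $n,p,q,\lambda,K$, the Lipschitz character of $\Omega$, the $(R_p)$ constant of $\cL_0$, $C_1$, and $\kappa=\|\cL^{-1}\|_{W^{-1,2}\to W_0^{1,2}}$. If \eqref{eq:sign} holds, then {\rm(i)} is automatic and $\kappa\leq C(n,q,\lambda,K)$.
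\end{thm}

For the Dirichlet problem the second condition disappears, so no regularity of $b$ is needed.

\begin{thm}\label{Dir}
Suppose that $\cL_0^t$ has property $(D_{p'})$, and that {\rm(H1)} or {\rm(H2)} holds. Then $D_{p'}$ is well posed for $\cL^t$ if and only if {\rm(i)} holds. In that case, the solution with boundary values $f$ satisfies
\begin{equation}\label{eq:Dp}
\|\N u\|_{L^{p'}(\partial\Omega)}\leq C\|f\|_{L^{p'}(\partial\Omega)},
\end{equation}
where $C$ depends only on $n,p,q,\lambda,K,\kappa$, the Lipschitz character of $\Omega$ and the $(D_{p'})$ constant of $\cL_0^t$. Again, \eqref{eq:sign} implies {\rm(i)} and $\kappa\leq C(n,q,\lambda,K)$.
\end{thm}

We add some comments on these statements.

\begin{remark}
Under our assumptions $\nabla u$ need not be locally bounded, which is why $\N$ is averaged. Under the assumptions of \cite{Sak}, the interior estimate in Proposition 3.4 of that paper, applied to $u$ minus its mean, bounds $\sup_I|\nabla u|$ by the $L^2$ average of $|\nabla u|+|u|$ over $2I$, for every Whitney cube $I$. So Theorem~\ref{Main} contains \cite[Theorem 1.1]{Sak}. By local boundedness, Theorem~\ref{Dir} and Proposition~\ref{SqDini} contain \cite[Theorem 1.2]{Sak}.
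\end{remark}

\begin{remark}
The examples in Section~\ref{sec:ex} show that Theorem~\ref{Main} fails for $p=2$ in each of the following cases: if $b$ is allowed any modulus of continuity that is not square Dini; if $q=\infty$ and only $d\geq\dive b$ is assumed; and if $n=3$ and $r=3/2$. They also show that (H2) cannot be extended to any $p>n-1$. For $A$, the square Dini threshold is classical \cite{CFK,FJK}.
\end{remark}

\begin{remark}
Condition (ii) does not involve $c$, and it is empty when $d=\dive b$. For $p>n-1$ it says that $\N(\nabla h)\in L^p(\partial\Omega)$. Proposition~\ref{Suff} gives sufficient conditions that are valid for every $A$. For instance, adding a drift $c\in L^n$ to $\cL_0$ preserves $R_p$ for each $p$, and so does adding a drift $c\in L^{n,\infty}$ with $\dive c\leq0$ when $p\leq n-1$. The assumptions on $\cL_0$ are needed to cover $b=c=d=0$. We do not decide whether they follow from well posedness for one given $\cL$.
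\end{remark}

\begin{remark}
Instead of layer potentials, we invert $\cT=\cL_0^{-1}\cL$ on the space $X$ of functions that vanish on $\partial\Omega$ and have $\N(\nabla v)\in L^p$. Splitting the coefficients into a small part and a bounded part would give constants that depend on more than their norms. To avoid this, we approximate the lower order terms by operators of controlled rank, and we transfer the bound $\kappa$ from $W_0^{1,2}$ to $X$ with the Cayley--Hamilton theorem. In weak $L^n$ there is no compactness. There we use that the coefficients are large on boundedly many Whitney cubes of each size, together with an off-diagonal estimate.
\end{remark}

The $L^2$ theory of the Regularity problem for the Laplacian in Lipschitz domains is due to Jerison and Kenig \cite{JK} and Verchota \cite{Ver}. Kenig and Pipher \cite{KP93} began its study for rough $A$. Property $(R_p)$ is now known, for some $p>1$, whenever the oscillation of $A$ satisfies a Carleson condition \cite{DHP,MPT}, and Theorem~\ref{Reg} applies to all these operators. Our main outside tool is the estimate of Mourgoglou, Poggi and Tolsa \cite{MPT} for the Poisson problem for $\cL_0$.

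For equations with lower order terms, the closest earlier result is \cite{Sak}; see also \cite{XZZ} for coercive systems with bounded coefficients. Bortz, Hofmann, Luna Garc\'ia, Mayboroda and Poggi \cite{BHLMP} treat critical complex coefficients in the half space, assuming that they are small and independent of the transversal variable. Kim and Kwon \cite{KK} treat the Laplacian with a large drift in $L^n$ by the Fredholm alternative. They work in fractional Sobolev spaces, and they also solve the Dirichlet problem with data in $L^2(\partial\Omega)$. For drifts that satisfy a Carleson condition and are bounded by $C/\dist(\cdot,\partial\Omega)$, the Dirichlet problem is solvable for some large exponent \cite{KP01,Hof}. Weak solutions and Green's functions with critical coefficients are studied in \cite{NU,Sak21,Mou,MP}. We know of no earlier result on $R_p$ for general critical coefficients of arbitrary size.

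The paper is organized as follows. Section 2 introduces the spaces that we use. Section 3 contains local, energy and off-diagonal estimates. In Section 4 we invert $\cT$, and in Section 5 we prove the three theorems. The examples are in Section 6.

\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions}
We write $\delta(x)=\dist(x,\partial\Omega)$, $\sigma$ for the surface measure, and $M$ for the Hardy--Littlewood maximal operator on $\partial\Omega$ or on $\bR^n$. We set $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. The Lipschitz character is as in \cite[Definition 2.1]{Sak}, and $\|f\|_{W^{1,p}}=\|f\|_p+\|\nabla_Tf\|_p$ on $\partial\Omega$. Let $H=W_0^{1,2}(\Omega)$, with norm $\|\nabla u\|_2$ and dual $H^*$. Functions in $H$ and lower order coefficients are extended by $0$. For a cube $Q$ of side $\ell_Q$, set
\[
\av g_Q=\Big(\fint_Q|g|^2\Big)^{1/2},\qquad [v]_Q=\av{\nabla v}_Q+\ell_Q^{-1}\av v_Q.
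\]

We use the quasinorm $\|g\|_{n,q}^q=\int_0^\infty t^{q-1}|\{|g|>t\}|^{q/n}\,dt$. Since $q\geq n$, for disjoint sets $E_j$ we have
\begin{equation}\label{eq:super}
\sum_j\|g\one_{E_j}\|_{n,q}^q\leq\|g\|_{n,q}^q.
\end{equation}
H\"older's inequality in Lorentz spaces and the embedding $W^{1,2}\subseteq L^{2^*,2}$ give
\begin{equation}\label{eq:form}
\begin{gathered}
\|gv\|_2\leq C\|g\|_{n,\infty}\|\nabla v\|_2\quad(v\in W^{1,2}(\bR^n)),\qquad \av{gv}_Q\leq C\|g\one_Q\|_{n,\infty}[v]_Q,\\
\|g(v-v_R)\|_{L^2(R)}\leq C\|g\one_R\|_{n,\infty}\|\nabla v\|_{L^2(R)}.
\end{gathered}
\end{equation}
Here $R$ is any box whose sides have ratios at most $2$, and $v_R=\fint_Rv$. In particular, we have $\|g\|_{L^2(B_r)}\leq C\|g\|_{n,\infty}r^{n/2-1}$.

All operators below satisfy \eqref{eq:el} and $\|m\|_{n,\infty}\leq CK$. Let $B(u,\phi)=(\cL u)(\phi)$ be the bilinear form of $\cL$, and set $\mu(\varphi)=\int b\nabla\varphi+d\varphi$ and $\nu(\varphi)=\int c\nabla\varphi+d\varphi$. Then
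\begin{equation}\label{eq:B}
\begin{aligned}
B(u,\phi)&=\int\big(A\nabla u\nabla\phi+\phi\,(c-b)\nabla u\big)+\mu(u\phi),\\
B(u,u)&=\int A\nabla u\nabla u+\tfrac12(\mu+\nu)(u^2),
\end{aligned}
\end{equation}
and, for a cutoff $\chi$,
\begin{equation}\label{eq:comm}
B(\chi v,\phi)-B(v,\chi\phi)=\int vA\nabla\chi\nabla\phi-\phi A\nabla v\nabla\chi+v\phi\,(c-b)\nabla\chi.
\end{equation}
If $d\geq\dive b$, then $\mu(w_1w_2)\geq0$ for all $w_1,w_2\in H$ with $w_1w_2\geq0$. This follows from \eqref{eq:form}, by approximating $|w_1|$ and $|w_2|$ with nonnegative test functions. The same holds for $\nu$ if $d\geq\dive c$.

We call $\cL$ \emph{signed} if both $d\geq\dive b$ and $d\geq\dive c$. In that case $\cL^t$ is signed as well, and $B(u,u)\geq\lambda\|\nabla u\|_2^2$ on $H$. The operator $\cL_0$ is signed.

\subsection{Whitney cubes}
Let $\cW$ be a decomposition of $\Omega$ into dyadic Whitney cubes such that $8I\subseteq\Omega$ and $\delta\approx\ell_I$ in $8I$. Let $\cW_k$ consist of the cubes of side $2^{-k}$. A ball of radius $r\geq2^{-k}$ meets at most $C(2^kr)^{n-1}$ cubes of $\cW_k$. We call $I,J$ neighbors if $8I\cap8J\neq\emptyset$.

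Fix a partition of unity $\eta_I\in C_c^\infty(2I)$ with $|\nabla\eta_I|\leq C/\ell_I$, and set $\chi_\rho=\sum_{\ell_I\geq\rho}\eta_I$. By \eqref{eq:comm} and \eqref{eq:form}, for $v,\phi\in W^{1,2}_{\loc}(\Omega)$,
\begin{equation}\label{eq:layer}
|B(\chi_\rho v,\phi)-B(v,\chi_\rho\phi)|\leq C\sum_{\ell_J\approx\rho}|J|[v]_J[\phi]_J.
\end{equation}
Hardy's inequality takes the form
\begin{equation}\label{eq:Hardy}
\sum_I|I|[v]_I^2\leq C\|\nabla v\|_2^2,\qquad v\in H.
\end{equation}

Let $\Gamma(\xi)=\{x\in\Omega:|x-\xi|\leq C_0\delta(x)\}$, where $C_0$ is large in terms of the Lipschitz constant, and let $\Delta_I=\{\xi\in\partial\Omega:I\cap\Gamma(\xi)\neq\emptyset\}$. This set lies between two concentric surface balls with radii comparable to $\ell_I$. For a nonnegative sequence $a=(a_I)_{I\in\cW}$, define
\[
\|a\|_{\bn^p}=\Big\|\sup_Ia_I\one_{\Delta_I}\Big\|_{p},\quad
\|a\|_{\bt^p}=\Big\|\sum_Ia_I\one_{\Delta_I}\Big\|_{p},\quad
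\|a\|_{\bc}=\sup_{\xi\in\partial\Omega,\,r>0}r^{1-n}\sum_{I\subseteq B_r(\xi)}a_I\ell_I^{n-1}.
\]
We use two standard facts \cite{CMS}. First, these norms change by a bounded factor if the sets $\Delta_I$ are dilated, or if $a_I$ is replaced by the sum of $a_J$ over the neighbors of $I$. Second, Carleson's lemma gives $\sum e_Ia_I\ell_I^{n-1}\leq C\|e\|_{\bc}\|a\|_{\bn^1}$. Parts (a) and (c) of the next lemma are forms of the Carleson duality of \cite{CMS,HR}.

\begin{lemma}\label{Seq}
Let $1<p<\infty$ and $1<s<\infty$.
\begin{enumerate}[\rm(a)]
\item $\|ea\|_{\bt^p}\leq C\|e\|_{\bc}\|a\|_{\bn^p}$, and $\|ea\|_{\bt^p}\leq C\|e\|_{\bc}^{1/p'}\big(\sum e_Ia_I^p\ell_I^{n-1}\big)^{1/p}$.
\item $\|e\|_{\bc}\leq C_s\sup_k\big(\sum_{I\in\cW_k}e_I^s\big)^{1/s}$.
\item $\|a\|_{\bn^{p'}}\leq C\sup\sum a_Iy_I\ell_I^{n-1}$, where the supremum is over finitely supported $y$ with $\|y\|_{\bt^p}\leq1$.
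\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $g\geq0$ with $\|g\|_{p'}=1$, and set $g_I=\fint_{\Delta_I}g$, so that $g_I\leq CMg$ on $\Delta_I$. We must bound $\sum e_Ia_Ig_I\ell_I^{n-1}$. Carleson's lemma for $(a_Ig_I)$ gives the first estimate. H\"older's inequality and Carleson's lemma for $(g_I^{p'})$ give the second.

For (b), normalize the supremum to be $1$. By H\"older's inequality, the cubes of $\cW_k$ in $B_r(\xi)$ contribute at most $Cr^{n-1}(2^kr)^{-(n-1)/s}$. We add these terms over $2^{-k}\leq2r$.

For (c), we may assume that $a$ has finite support. Write $\sup a_I\one_{\Delta_I}=\sum a_I\one_{E_I}$ with disjoint sets $E_I\subseteq\Delta_I$. Choose $g\geq0$ with $\|g\|_p=1$ and $\|a\|_{\bn^{p'}}=\sum a_I\int_{E_I}g$, and set $y_I=\ell_I^{1-n}\int_{E_I}g$. For $\varphi\geq0$ we have $\sum y_I\int_{\Delta_I}\varphi\leq C\int gM\varphi$, hence $\|y\|_{\bt^p}\leq C$.
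\end{proof}

\subsection{Spaces of solutions and data}
Set $\N g=\sup_I\av g_I\one_{\Delta_I}$. Its $L^p$ norms are equivalent to those of the maximal function of \cite{KP93}. We say that $u\to f$ nontangentially if, for almost every $\xi$, $\av{u-f(\xi)}_I\to0$ as $\ell_I\to0$ with $\xi\in\Delta_I$. For a Lipschitz function $f$ on $\partial\Omega$, let $u_f\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ be the solution of $\cL_0u_f=0$ with boundary values $f$.

\begin{dfn}
The operator $\cL_0$ has property $(R_p)$ if $u_f$ satisfies \eqref{eq:Rp} for all Lipschitz $f$. It has property $(D_{p'})$ if $u_f$ satisfies \eqref{eq:Dp} for all Lipschitz $f$.

The problem $R_p$ is well posed for $\cL$ if each $f\in W^{1,p}(\partial\Omega)$ is the nontangential limit of exactly one solution $u\in W^{1,2}_{\loc}(\Omega)$ of $\cL u=0$ with $\N(\nabla u)\in L^p$, and \eqref{eq:Rp} holds. The problem $D_{p'}$ is well posed for $\cL^t$ if each $f\in L^{p'}(\partial\Omega)$ is the nontangential limit of exactly one solution $u\in W^{1,2}_{\loc}(\Omega)$ of $\cL^tu=0$ with $\N u\in L^{p'}$, and \eqref{eq:Dp} holds.
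\end{dfn}

Property $(R_p)$ for $\cL_0$ implies $(D_{p'})$ for $\cL_0^t$. This is \cite[Theorem 5.4]{KP93}; see \cite{MT} and \cite[Theorem 1.5]{DFM} for nonsymmetric matrices and more general domains.

For a distribution $\Lambda$ in $\Omega$, let $[\Lambda]^*_Q$ be the supremum of $|\Lambda(\phi)|$ over $\phi\in C_c^\infty(Q)$ with $|Q|\av{\nabla\phi}_Q\leq1$. We define a Banach space $X\subseteq W^{1,2}_{\loc}(\Omega)$ and a space $Y$ of distributions by the norms
\[
\|v\|_X=\big\|([v]_I)\big\|_{\bn^p},\qquad\|\Lambda\|_Y=\big\|([\Lambda]^*_{2I})\big\|_{\bt^p}.
\]
By the partition of unity, using $4I$ instead of $2I$ gives an equivalent norm. Moreover,
\begin{equation}\label{eq:Ysum}
|\Lambda(\phi)|\leq\sum_Iy_I|I|[\phi]_{4I}\ \text{ for all }\phi\in C_c^\infty(\Omega)\quad\Longrightarrow\quad\|\Lambda\|_Y\leq C\|y\|_{\bt^p}.
\end{equation}
The following is a version of \cite[Theorem 3.1]{KP93}.

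\begin{lemma}\label{NT}
If $\N(\nabla u)\in L^p$, then $u$ has a nontangential limit $f$, and there is a function $G$ with $\|G\|_p\leq C\|\N(\nabla u)\|_p$ such that
\begin{equation}\label{eq:G}
[u-f(\xi)]_{4I}\leq G(\xi)\qquad\text{for all $I$ and almost every }\xi\in\Delta_I.
\end{equation}
Hence $X$ consists of the functions $v$ with $\N(\nabla v)\in L^p$ and nontangential limit $0$, and $\|v\|_X\approx\|\N(\nabla v)\|_p$ for those. Every $v\in H$ has nontangential limit $0$.
\end{lemma}
\begin{proof}
Let $G=C\sup_J\av{\nabla u}_{4J}\one_{\Delta'_J}$, where $\Delta'_J$ is a large dilate of $\Delta_J$. Two cubes of side comparable to $\ell$ that meet $\Gamma(\xi)$ are joined by a chain of boundedly many adjacent cubes $J$ with $\xi\in\Delta_J'$. By Poincar\'e's inequality, the means of $u$ over them differ by at most $C\ell G(\xi)$. Summing over dyadic $\ell$ gives the limit and \eqref{eq:G}. If $v\in H$, then $\sum\av v_I^2\one_{\Delta_I}$ is integrable by \eqref{eq:Hardy}, so its terms tend to $0$ almost everywhere.
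\end{proof}

\section{Estimates}
\subsection{A priori estimates}
The first lemma is proved by the method of Moser \cite{Moser}. Related estimates for singular drifts appear in \cite{NU,MP}.

\begin{lemma}\label{Local}
Let $\cL$ be signed, let $U\subseteq\bR^n$ be open, and let $u\in H$ solve $\cL u=0$ in $U\cap\Omega$. Then
\begin{equation}\label{eq:Cacc}
\|\nabla(\eta u)\|_2\leq C\|u\nabla\eta\|_2,\qquad\eta\in C_c^\infty(U).
\end{equation}
If $B_R(x)\subseteq U$, then $\sup_{B_{R/2}(x)}|u|\leq CR^{-n/2}\|u\|_{L^2(B_R(x))}$. If also $x\in\Omega$ is a Lebesgue point of $u$, then
\begin{equation}\label{eq:decay}
|u(x)|\leq C(\delta(x)/R)^\alpha R^{1-n/2}\|u\|_{L^{2^*}(B_R(x))}.
\end{equation}
Here $C$ and $\alpha\in(0,1)$ depend on $n,\lambda,K$ and the Lipschitz character of $\Omega$.
\end{lemma}
\begin{proof}
For $w\in H$, \eqref{eq:comm} and \eqref{eq:form} give
\begin{equation}\label{eq:comm2}
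|B(\eta w,\eta w)-B(w,\eta^2w)|\leq C\|w\nabla\eta\|_2\big(\|\nabla(\eta w)\|_2+\|w\nabla\eta\|_2\big).
\end{equation}
By coercivity, \eqref{eq:Cacc} holds for every $w$ with $B(w,\eta^2w)\leq0$, and in particular for $u$.

Let $\Phi\geq0$ be convex and $C^2$, with $\Phi(0)=0$ and $\Phi''$ compactly supported. Set $w=\Phi(u)$. For $0\leq\varphi\in C_c^\infty(U)$, the test function $\Phi'(u)\varphi$ yields
\begin{equation}\label{eq:Phi}
\int\big(\varphi\Phi''(u)A\nabla u\nabla u+A\nabla w\nabla\varphi+\varphi\,(c-b)\nabla w\big)+\mu(u\Phi'(u)\varphi)=0.
\end{equation}
Since $u\Phi'(u)\geq w$, it follows that $B(w,\varphi)\leq0$ when $\varphi$ is supported in $U\cap\Omega$. By density this holds for $\varphi=\eta^2w$, and so $\|\eta w\|_{2^*}\leq C\|w\nabla\eta\|_2$, with $C$ independent of $\Phi$. By approximation from below, this inequality extends to every convex $\Phi\geq0$ with $\Phi(0)=0$, and hence to the powers $\Phi^k$, $k\geq1$. Moser's iteration gives
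\begin{equation}\label{eq:sup}
\sup_{B_{R/2}}\Phi(u)\leq CR^{-n/2}\|\Phi(u)\|_{L^2(B_R)},\qquad B_R\subseteq U.
\end{equation}
The choice $\Phi(t)=|t|$ is the second claim.

Now suppose that $\xi\in\partial\Omega$ and that $|u|\leq1$ in $B_{4r}(\xi)\subseteq U$. For $\theta\in(0,1)$ take $\Phi(t)=-\log(1-\theta t^2)$ on $[-1,1]$, where it satisfies $\Phi''\geq(\Phi')^2$. Use \eqref{eq:Phi} with $\varphi=\eta^2$, where $\eta$ is a cutoff between $B_{2r}(\xi)$ and $B_{4r}(\xi)$. The last term is nonnegative, so
\[
\int\eta^2|\nabla w|^2\leq C\int\big(|\nabla\eta|^2+m^2\eta^2\big)\leq Cr^{n-2}.
\]
The function $w$ vanishes on a fixed portion of $B_{2r}(\xi)$, so Poincar\'e's inequality and \eqref{eq:sup} give $w\leq C$ in $B_r(\xi)$. Letting $\theta\to1$, we find $u^2\leq1-e^{-C}$ there. Iterating at a boundary point nearest to $x$ proves \eqref{eq:decay} for $\delta(x)<R/10$. For larger $\delta(x)$ it follows from the second claim.
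\end{proof}

After multiplication by a cutoff, Lemma~\ref{Local} also applies to interior solutions.

\begin{lemma}\label{Product}
Let $I\in\cW$ and $u,w\in W^{1,2}(4I)$. Suppose that $\cL_1u=0$ in $4I$ for some signed operator $\cL_1$. Then
\begin{equation}\label{eq:prod}
\av{u\nabla w}_{2I}+\av{w\nabla u}_{2I}+\av{muw}_{2I}\leq C\ell_I[u]_{4I}[w]_{4I}.
\end{equation}
Consequently, with $m_I=\ell_I\av m_{2I}$,
\begin{equation}\label{eq:prod2}
\int_{2I}\big(m|u||\nabla w|+m|w||\nabla u|+m^2|uw|\big)\leq Cm_I|I|[u]_{4I}[w]_{4I}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\sup_{3I}|u|\leq C\ell_I[u]_{4I}$. Together with \eqref{eq:form}, this bounds the first and the third term. By \eqref{eq:Cacc}, $\|\eta\nabla u\|_2\leq C\sup_{3I}|u|\,\|\nabla\eta\|_2$ for $\eta\in C_c^\infty(3I)$, and by Fatou's lemma the same holds for $\eta\in W_0^{1,2}(3I)$. Taking for $\eta$ the product of $w$ and a cutoff bounds the second term. The Cauchy--Schwarz inequality gives \eqref{eq:prod2}.
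\end{proof}

\subsection{The energy estimate}
Under either hypothesis we can write
\begin{equation}\label{eq:split}
\cL=\cL_1+\cV_2,
\end{equation}
where $\cL_1$ is signed and $\cV_2$ consists of lower order terms whose function $m$ has $L^{n,q}$ norm at most $CK$. Under (H1) we take $\cL_1=\cL_0$. Under (H2) we take $\cV_2u=-\dive(\beta u)+\gamma\nabla u$.

Bounded functions are dense in $L^{n,q}$, so \eqref{eq:form} gives
\begin{equation}\label{eq:Garding}
B(u,u)\geq\tfrac\lambda2\|\nabla u\|_2^2-C'\|u\|_2^2,\qquad u\in H.
\end{equation}
The constant $C'$ depends on the coefficients themselves, and it will only be used qualitatively. In particular, $\cL:H\to H^*$ is a Fredholm operator of index $0$. The next proof uses the slicing argument of Bottaro and Marina \cite{BM}; see also \cite{Mou,Sak21}.

\begin{lemma}\label{Energy}
Assume {\rm(H1)} or {\rm(H2)}, and \eqref{eq:sign}. Then $\cL:H\to H^*$ is invertible, and $\kappa\leq C(n,q,\lambda,K)$.
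\end{lemma}
\begin{proof}
Passing to $\cL^t$ if necessary, we assume that $d\geq\dive b$. We also have $d\geq\dive(c-\gamma)$, where $\gamma=c-b$ under (H1). Since the index is $0$ and $u$ can be replaced by $-u$, it suffices to show that $\|\nabla u_+\|_2\leq C\|\cL u\|_{H^*}$.

Given $\e>0$, choose $\infty=k_0>k_1>\dots>k_N=0$ so that the sets $E_j=\{k_j<u<k_{j-1},\ \nabla u\neq0\}$ satisfy $\|\gamma\one_{E_j}\|_{n,q}\leq\e$, with equality for $j<N$. This is possible because $\nabla u=0$ almost everywhere on each level set. By \eqref{eq:super}, $N\leq1+C(K/\e)^q$. Let $u_j=\min\{(u-k_j)_+,k_{j-1}-k_j\}$, so that $u_+=\sum u_j$. For $\e$ small in terms of $n,q,\lambda$, \eqref{eq:B} and \eqref{eq:form} give
\[
B(u_j,u_j)\geq\lambda\|\nabla u_j\|_2^2-\int_{E_j}|\gamma||u_j||\nabla u_j|\geq\tfrac\lambda2\|\nabla u_j\|_2^2.
\]
Since $(u-u_j)u_j\geq0$, we also have $B(u-u_j,u_j)\geq\sum_{i<j}\int u_j\,(c-b)\nabla u_i$. Adding the two estimates, we obtain $\|\nabla u_j\|_2\leq C\|\cL u\|_{H^*}+C\sum_{i<j}\|\nabla u_i\|_2$. Induction on $j$ finishes the proof.
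\end{proof}

\subsection{An off-diagonal estimate}
For cubes $I,J$ with centers $x_I,x_J$, let $D_{IJ}=\ell_I+\ell_J+|x_I-x_J|$.

\begin{prop}\label{OffDiag}
If $\cL$ is signed and $v\in X+H$, then for every $I\in\cW$,
\begin{equation}\label{eq:off}
[v]_I\leq C\sum_J[\cL v]^*_{2J}\,|J|\,(\ell_I\ell_J)^{\alpha-1}D_{IJ}^{2-n-2\alpha}.
\end{equation}
In particular, $\cL$ is injective on $X+H$.
\end{prop}
\begin{proof}
Choose a linear functional $\psi$ on $W^{1,2}(I)$ with $|\psi(w)|\leq[w]_I$ and $\psi(v)=[v]_I$. Let $\phi\in H$ satisfy $B(w,\phi)=\psi(w)$ for all $w\in H$. We claim that
\begin{equation}\label{eq:phi}
[\phi]_{2J}\leq C(\ell_I\ell_J)^{\alpha-1}D^{2-n-2\alpha},\qquad D=D_{IJ}.
\end{equation}
For neighbors this follows from \eqref{eq:Hardy}, since $\|\nabla\phi\|_2\leq C\ell_I^{-n/2}$. Otherwise there is $R\approx D$ such that the $R$-neighborhoods $U_I$ of $3I$ and $U_J$ of $3J$ are disjoint. Let $g$ vanish outside $U_J\cap\Omega$, with $\|g\|_{2_*}=1$, and let $w\in H$ solve $\cL w=g$. Then $\|w\|_{2^*}\leq C$, and Lemma~\ref{Local} in $U_I$ gives
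\[
\Big|\int g\phi\Big|=|\psi(w)|\leq C\ell_I^{-1}\sup_{2I}|w|\leq C\ell_I^{\alpha-1}D^{1-n/2-\alpha}.
\]
This bounds $\|\phi\|_{L^{2^*}(U_J)}$. Lemma~\ref{Local} for $\cL^t$ in $U_J$ gives $[\phi]_{2J}\leq C\ell_J^{\alpha-1}D^{1-n/2-\alpha}\|\phi\|_{L^{2^*}(U_J)}$, and \eqref{eq:phi} follows.

For small $\rho$ we have $[v]_I=B(\chi_\rho v,\phi)$. By \eqref{eq:phi}, the quantity $B(v,\chi_\rho\phi)=\sum_{\ell_J\geq\rho}(\cL v)(\eta_J\phi)$ is bounded by the right side of \eqref{eq:off}. So it remains to check that the sum in \eqref{eq:layer} tends to $0$. Write $v=v_1+v_2$ with $v_1\in X$ and $v_2\in H$. The contribution of $v_2$ tends to $0$ by \eqref{eq:Hardy} and the Cauchy--Schwarz inequality. By \eqref{eq:phi}, the contribution of $v_1$ is at most
\[
C_I\rho^\alpha\sum_{\ell_J\approx\rho}\ell_J^{n-1}[v_1]_J\leq C_I\rho^\alpha\|v_1\|_X.\qedhere
\]
\end{proof}

\subsection{The Poisson problem for the principal part}
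By Proposition~\ref{OffDiag}, the equation $\cL_0v=\Lambda$ has at most one solution in $X+H$. When it exists, we denote it by $\cG\Lambda$. The operator $\cG:H^*\to H$ is bounded.

\begin{prop}\label{Poisson}
If $\cL_0^t$ has property $(D_{p'})$, then $\cG:Y\to X$ is defined and bounded.
\end{prop}
\begin{proof}
Let
\[
\mathcal Cg(\xi)=\sup_{r>0}r^{1-n}\int_{B_r(\xi)\cap\Omega}\Big(\fint_{B_{\delta(x)/2}(x)}|g|^2\Big)^{1/2}dx.
\]
By \cite[Theorem 1.22, (a)$\Rightarrow$(d)]{MPT}, if $g$ and $F$ are bounded and compactly supported in $\Omega$, then the solution $v\in H$ of $\cL_0v=g-\dive F$ satisfies
\[
\|\N(\nabla v)\|_p\leq C\|\mathcal Cg\|_p+C\|\mathcal C(F/\delta)\|_p.
\]
By truncation, this holds for compactly supported $g,F\in L^2$.

Let $\Lambda\in Y$ have compact support. In $2I$ write $\Lambda=-\dive F_I$ with $\av{F_I}_{2I}=[\Lambda]^*_{2I}$. Then $\Lambda=g-\dive F$, where $F=\sum\eta_IF_I$ and $g=\sum F_I\nabla\eta_I$. Moreover, $\mathcal Cg+\mathcal C(F/\delta)\leq CM(\sum[\Lambda]^*_{2I}\one_{\Delta_I})$. Lemma~\ref{NT} now gives $\|\cG\Lambda\|_X\leq C\|\Lambda\|_Y$. For general $\Lambda\in Y$ we pass to the limit, since $\chi_\rho\Lambda\to\Lambda$ in $Y$ by dominated convergence.
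\end{proof}

\section{Invertibility of \texorpdfstring{$\cT$}{T}}
In this section we assume that $\cL_0^t$ has property $(D_{p'})$. Constants depend on the quantities listed in Theorem~\ref{Dir}, except for $\kappa$. Set
\[
\cV=\cL-\cL_0,\qquad\cT=\Id+\cG\cV,\qquad B_I(v,\phi)=\int_Iv\,b\nabla\phi+\phi\,c\nabla v+dv\phi.
\]
Thus $\cL_0\cT=\cL$ and $(\cV v)(\phi)=\sum_IB_I(v,\phi)$.

\subsection{Boundedness}
Recall that $m_I=\ell_I\av m_{2I}$.

\begin{lemma}\label{Count}
For $\e>0$, each $\cW_k$ contains at most $C\e^{-n}$ cubes with $m_I>\e$. Moreover, $m_I\leq C$, $\|(m_I)\|_{\bc}\leq C$, and $\|(\min\{m_I,\e\})\|_{\bc}\leq C\e^{1/2}$.
\end{lemma}
\begin{proof}
If $I\in\cW_k$ and $m_I>\e$, then $M(m^2)\geq C^{-1}\e^24^k$ in $I$. Since $M$ is bounded on $L^{n/2,\infty}(\bR^n)$, these cubes have total measure at most $C\e^{-n}2^{-kn}$. This proves the first claim, and also that $m_I\leq C$. Next,
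\[
\sum_{I\in\cW_k}\min\{m_I,\e\}^{2n}\leq C\int_0^\e t^{2n-1}t^{-n}\,dt\leq C\e^n.
\]
Lemma~\ref{Seq}(b) gives the last estimate, and the remaining one is the case of large $\e$.
\end{proof}

To bound $\cG\cV$ on $X$, we first solve the equation locally in each Whitney cube.

\begin{lemma}\label{Sweep}
Let $\cL_1$ be any signed operator. For each $v\in X$ there is $w\in X$ with
\[
\|w\|_X+\|\cV v-\cL_1w\|_Y\leq C\|v\|_X.
\]
In particular, $\cG\cV$ and $\cT$ are bounded on $X$ whenever $m\in L^{n,\infty}$.
\end{lemma}
\begin{proof}
Let $B^1$ be the form of $\cL_1$. Let $w_I\in W_0^{1,2}(4I)$ satisfy $B^1(w_I,\phi)=B_I(v,\phi)$ for all $\phi\in W_0^{1,2}(4I)$. Then $[w_I]_{4I}\leq C[v]_I$, so $w=\sum w_I$ satisfies $\|w\|_X\leq C\|v\|_X$.

Given $\phi\in C_c^\infty(\Omega)$, let $\phi_I\in\phi+W_0^{1,2}(4I)$ solve $\cL_1^t\phi_I=0$ in $4I$. Then $[\phi_I]_{4I}\leq C[\phi]_{4I}$, and $B^1(w_I,\phi)=B^1(w_I,\phi-\phi_I)=B_I(v,\phi-\phi_I)$. Hence, by \eqref{eq:prod2},
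\[
|B_I(v,\phi)-B^1(w_I,\phi)|=|B_I(v,\phi_I)|\leq Cm_I|I|[v]_{4I}[\phi]_{4I}.
\]
The bound in $Y$ follows from \eqref{eq:Ysum} and Lemmas~\ref{Seq}(a) and \ref{Count}. For the last claim, take $\cL_1=\cL_0$ and write $\cG\cV v=w+\cG(\cV v-\cL_0w)$.
\end{proof}

\subsection{The case of signed operators}
\begin{prop}\label{Signed}
If $\cL$ is signed and $1<p\leq n-1$, then $\cT$ is invertible on $X$, and $\|\cT^{-1}\|_{X\to X}\leq C$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{eq:apriori}
\|v\|_X\leq C\|\cL v\|_Y\qquad\text{whenever }v\in X\text{ and }\cL v\in Y.
\end{equation}
Let $y_I=[\cL v]^*_{4I}$. In $4I$ write $v=v'+v''$, where $v'\in W_0^{1,2}(4I)$ and $\cL v''=0$. Then $[v']_{4I}\leq Cy_I$. Using \eqref{eq:form} for $v'$ and \eqref{eq:prod2} for $v''$, we obtain $[\cV v]^*_{2I}\leq Cy_I+Cm_I[v]_{4I}$.

Let $\mathcal B=\{I:m_I>\e\}$. By Lemmas~\ref{Count} and \ref{Seq}(b), $\|\one_{\mathcal B}\|_{\bc}\leq C_\e$. We have $v=\cG(\cL v-\cV v)$ and $m_I\leq\min\{m_I,\e\}+C\one_{\mathcal B}(I)$. So Proposition~\ref{Poisson} and the two estimates in Lemma~\ref{Seq}(a) give
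\[
\|v\|_X\leq C\|y\|_{\bt^p}+C\e^{1/2}\|v\|_X+C_\e\Big(\sum_{I\in\mathcal B}[v]_{4I}^p\ell_I^{n-1}\Big)^{1/p}.
\]
Fix $\e$ so that the middle term can be absorbed. Set $\theta=(n-1)/p$, so that $\theta\geq1$, and
\[
a_k=\max_{I\in\cW_k}\ell_I^\theta[v]_I,\qquad s_j=\Big(\sum_{J\in\cW_j}y_J^p\ell_J^{n-1}\Big)^{1/p}.
\]
Since $\mathcal B$ has boundedly many cubes of each size, we have $\|v\|_X\leq C\|y\|_{\bt^p}+C\|(a_k)\|_{\ell^p}$. Also $\|(s_j)\|_{\ell^p}\leq C\|y\|_{\bt^p}$, because $\sum y_J^p\one_{\Delta_J}\leq(\sum y_J\one_{\Delta_J})^p$.

Let $I\in\cW_k$ and $\ell=\max\{2^{-k},2^{-j}\}$. Since $p\leq n-1$, we have $(n-2+2\alpha)p'>n-1$. Counting cubes in dyadic annuli then gives
\[
\Big(\sum_{J\in\cW_j}\ell_J^{n-1}D_{IJ}^{-(n-2+2\alpha)p'}\Big)^{1/p'}\leq C\ell^{1-\theta-2\alpha}.
\]
Therefore, by \eqref{eq:off} and H\"older's inequality in each $\cW_j$,
\[
a_k\leq C\sum_js_j\Big(\frac{2^{-k}}\ell\Big)^{\theta-1+\alpha}\Big(\frac{2^{-j}}\ell\Big)^{\alpha}\leq C\sum_j2^{-\alpha|j-k|}s_j.
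\]
Young's inequality proves \eqref{eq:apriori}.

Now let $v\in X$ be arbitrary and set $z=\cT v$, so that $\cL(v-z)=-\cV z$. Apply Lemma~\ref{Sweep} to $z$ with $\cL_1=\cL$. Then $\cL(v-z+w)=\cL w-\cV z\in Y$, and \eqref{eq:apriori} gives $\|v\|_X\leq C\|\cT v\|_X$. The operators $\cL_0+t\cV$, $0\leq t\leq1$, are all signed, so this estimate holds uniformly for $\Id+t\cG\cV$. The method of continuity shows that $\cT$ is onto.
\end{proof}

\subsection{Approximation by operators of finite rank}
We now treat the operator $\cV_2$ in \eqref{eq:split}. The piecewise constant approximation below goes back to Birman and Solomyak \cite{BS} and Rozenblum \cite{Roz}.

\begin{lemma}\label{Rank}
For $\e\in(0,1)$ we can write $\cV_2=\cV'+\cV''$ on $W^{1,2}_{\loc}(\Omega)$, where
\[
\|\cV'\|_{X\to Y}+\|\cV'\|_{H\to H^*}\leq C\e^{1/2},
\]
and $\cV'':W^{1,2}_{\loc}(\Omega)\to H^*$ is continuous, has rank at most $C\e^{-q}$, and has compactly supported values.
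\end{lemma}
\begin{proof}
In this proof $b,c,d,m$ and $B_I$ refer to $\cV_2$. Let $e_I=\|m\one_I\|_{n,q}$, so that $\sum e_I^q\leq C$ by \eqref{eq:super}. If $e_I\leq\e$, set $B_I'=B_I$.

Suppose that $e_I>\e$. For each $x\in I$ choose a cube $Q_x$ centered at $x$ with $\|m\one_{Q_x\cap I}\|_{n,q}=\e$. By the Besicovitch covering theorem, $I$ is covered by $C_n$ families of disjoint cubes $Q_x$. Let $R_1,\dots,R_N$ be their intersections with $I$. These are boxes with side ratios at most $2$, and $N\leq C(e_I/\e)^q$ by \eqref{eq:super}. Partition $I$ into sets $E_k\subseteq R_k$, and let $Pv=\sum v_{R_k}\one_{E_k}$. By \eqref{eq:form},
\[
\|m(v-Pv)\|_{L^2(I)}^2\leq C\e^2\sum_k\|\nabla v\|_{L^2(R_k)}^2\leq C\e^2\|\nabla v\|_{L^2(I)}^2.
\]
Define
\[
B_I'(v,\phi)=\int_I(v-Pv)\,b\nabla\phi+(\phi-P\phi)\,c\nabla v+d(v-Pv)(\phi-P\phi).
\]
Every term of $B_I-B_I'$ contains $Pv$ or $P\phi$, so this form has rank at most $2N$.

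Set $(\cV'v)(\phi)=\sum_IB_I'(v,\phi)$. Only finitely many cubes have $e_I>\e$, so $\cV''=\cV_2-\cV'$ has the stated properties. In both cases we have $|B_I'(v,\phi)|\leq C\min\{e_I,\e\}|I|[v]_I[\phi]_I$. The bound on $H$ follows from \eqref{eq:Hardy}. The bound on $X$ follows from \eqref{eq:Ysum} and Lemma~\ref{Seq}(a),(b), because $\sum\min\{e_I,\e\}^{2q}\leq C\e^q$.
\end{proof}

\subsection{The general case}
\begin{thm}\label{Inv}
Assume {\rm(H1)} or {\rm(H2)}. Then $\cL$ has the same kernel in $X$ as in $H$. If this kernel is trivial, then $\cT$ is invertible on $X$, and $\|\cT^{-1}\|_{X\to X}\leq C(1+\kappa)^C$.
\end{thm}
\begin{proof}
With $\cL_1$ as in \eqref{eq:split}, let $\cT_1=\Id+\cG(\cL_1-\cL_0)$. This operator is the identity under (H1). In both cases it has a bounded inverse on $H$ and on $X$, by coercivity and Proposition~\ref{Signed}. It is injective on $X+H$ by Proposition~\ref{OffDiag}, so the two inverses define one operator on $X+H$.

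Fix $\e$ in Lemma~\ref{Rank} so that $\cT_1^{-1}\cG\cV'$ has norm at most $1/2$ on $X$ and on $H$, hence also on $X+H$. By the Neumann series,
\begin{equation}\label{eq:S}
\cS=\cT_1+\cG\cV'=\cT-\cG\cV''
\end{equation}
is invertible on $X+H$, and $\cS^{-1}$ has norm at most $C$ on $X$ and on $H$.

Set $\mathcal R=\cS^{-1}\cT=\Id+\cS^{-1}\cG\cV''$, and let $E$ be the range of $\mathcal R-\Id$ on $X+H$. The values of $\cV''$ lie in $Y\cap H^*$, so $E\subseteq X\cap H$. Also $N=\dim E\leq C$. The kernel of $\mathcal R$ is contained in $E$, and this proves the first claim.

Suppose now that the kernel is trivial. Then $\mathcal R^{-1}=\cL^{-1}\cL_0\cS$ has norm at most $C\kappa$ on $H$. So the complex eigenvalues $z_1,\dots,z_N$ of $\mathcal R$ on the invariant subspace $E$ satisfy $|z_j|^{-1}\leq C\kappa$. Consider the real polynomials
\[
P(z)=(1-z)\prod_{j=1}^N\Big(1-\frac z{z_j}\Big),\qquad Q(z)=\frac{1-P(z)}z.
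\]
Since $\Id-\mathcal R$ maps into $E$, the Cayley--Hamilton theorem gives $P(\mathcal R)=0$ on $X+H$. Hence $Q(\mathcal R)$ is the inverse of $\mathcal R$ on $X$. The coefficients of $Q$ are bounded by $2(1+C\kappa)^N$, and $\|\mathcal R\|_{X\to X}\leq C$ by Lemma~\ref{Sweep}. The estimate follows from $\cT^{-1}=Q(\mathcal R)\cS^{-1}$.
\end{proof}

\section{Solvability of the Regularity and Dirichlet problems}
\subsection{The \texorpdfstring{$R_p$}{Rp} Regularity problem}
In this subsection $\cL_0$ has property $(R_p)$, so the results of Section 4 apply. Let $f$ be Lipschitz. By \eqref{eq:Cacc}, multiplication by the bounded solution $u_f$ is a bounded operator on $H$. We can therefore define
\[
z_f=\cG\big(u_f(\dive b-d)\big)\in H;\qquad\text{that is,}\quad\int A\nabla z_f\nabla\phi=-\mu(u_f\phi)\quad\text{for }\phi\in H.
\]
By \eqref{eq:B},
\begin{equation}\label{eq:Luf}
\cL u_f=(c-b)\nabla u_f-\cL_0z_f.
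\end{equation}
For a vector field $F$, we apply \eqref{eq:prod} to $u_f$ minus its mean over $4I$ and obtain $[F\nabla u_f]^*_{2I}\leq C\ell_I\av F_{2I}\av{\nabla u_f}_{4I}$. So Lemma~\ref{Seq}(a) gives
\begin{equation}\label{eq:drift}
\|F\nabla u_f\|_Y\leq C\|(\ell_I\av F_{2I})\|_{\bc}\|f\|_{W^{1,p}}.
\end{equation}
By Lemma~\ref{Count}, this controls the first term in \eqref{eq:Luf}. The second term leads to condition (ii).

\begin{lemma}\label{Mult}
If $\|m\|_{n,\infty}\leq CK$, then each of the quantities $\|z_f\|_X$ and $\|f\N(\nabla h)\|_p$ is bounded by $C$ times the other plus $C\|f\|_{W^{1,p}}$.
\end{lemma}
\begin{proof}
We first prove that
\begin{equation}\label{eq:Morrey}
\sum_{I\subseteq B_r(\xi)}|I|[h]_I^2\leq Cr^{n-2},\qquad\xi\in\partial\Omega,\ r>0.
\end{equation}
With all balls centered at $\xi$, let $E_0=B_{8r}$ and $E_k=B_{2^{k+3}r}\setminus B_{2^{k+2}r}$ for $k\geq1$. Let $h_k=\cG(\dive(b\one_{E_k})-d\one_{E_k})$, so that $h=\sum h_k$. By \eqref{eq:form}, $\|\nabla h_k\|_2\leq C\|m\|_{L^2(E_k)}\leq C(2^kr)^{n/2-1}$. For $k\geq1$, \eqref{eq:decay} gives $|h_k|\leq C2^{-k\alpha}$ in $B_{2r}$. So $|h-h_0|\leq C$ there. By \eqref{eq:Cacc}, $\|\nabla(\eta(h-h_0))\|_2^2\leq Cr^{n-2}$ for a cutoff $\eta$ between $B_r$ and $B_{2r}$. Applying \eqref{eq:Hardy} to $h_0$ and to $\eta(h-h_0)$ proves \eqref{eq:Morrey}.

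It follows that $\ell_I[h]_{4I}\leq C$ and, by the Cauchy--Schwarz inequality, that $\|(\ell_I[h]_{2I})\|_{\bc}\leq C$. Test \eqref{eq:h} with $u_f\phi$, and test $\cL_0u_f=0$ with $h\phi$. The product rule then gives
\[
\cL_0(hu_f)=\cL_0z_f-(A+A^t)\nabla h\cdot\nabla u_f.
\]
Hence $\|z_f-hu_f\|_X\leq C\|f\|_{W^{1,p}}$, by \eqref{eq:drift} and Proposition~\ref{Poisson}. Since $hu_f\in H$, Lemma~\ref{NT} shows that $\|hu_f\|_X\approx\|\N(\nabla(hu_f))\|_p$.

Finally, let $G$ be the function in \eqref{eq:G} for $u_f$. For almost every $\xi\in\Delta_I$, \eqref{eq:prod} with $u=u_f-f(\xi)$ and $w=h$ gives
\[
\av{\nabla(hu_f)-f(\xi)\nabla h}_I\leq C\ell_I[h]_{4I}\,G(\xi)\leq CG(\xi).
\]
We take the supremum over $I$ and use that $\|G\|_p\leq C\|f\|_{W^{1,p}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Reg}]
Let $f$ be Lipschitz. By Lemma~\ref{NT}, \eqref{eq:Luf} and the injectivity of $\cL_0$ on $X+H$, a function $u$ solves $R_p$ with data $f$ if and only if $v=u-u_f$ belongs to $X$ and
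\begin{equation}\label{eq:Tv}
\cT v=z_f-\cG\big((c-b)\nabla u_f\big).
\end{equation}
By \eqref{eq:drift}, the last term has norm at most $C\|f\|_{W^{1,p}}$ in $X$.

Suppose that $R_p$ is well posed. Then $\cL$ is injective on $X$, and Theorem~\ref{Inv} gives (i). Since $\cT$ is bounded on $X$, \eqref{eq:Tv} gives $\|z_f\|_X\leq C\|f\|_{W^{1,p}}$. By Lemma~\ref{Mult}, this is (ii).

Conversely, assume (i) and (ii). Uniqueness follows from Theorem~\ref{Inv}, because the difference of two solutions lies in $X$. By the same theorem and Lemma~\ref{Mult}, \eqref{eq:Tv} has a solution with $\|v\|_X\leq C\|f\|_{W^{1,p}}$. This proves existence and \eqref{eq:Rp} for Lipschitz $f$. By \eqref{eq:G}, we also have $\|\N u\|_p\leq C\|f\|_{W^{1,p}}$.

For general $f$, take Lipschitz functions $f_j\to f$ in $W^{1,p}(\partial\Omega)$. The corresponding solutions $u_j$ converge in $W^{1,2}_{\loc}(\Omega)$ to a solution $u$, and both $\N(u-u_j)$ and $\N(\nabla u-\nabla u_j)$ tend to $0$ in $L^p$. So $u\to f$ nontangentially, and \eqref{eq:Rp} holds. The statement about \eqref{eq:sign} is Lemma~\ref{Energy}.
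\end{proof}

Since $h$ is linear in $(b,d)$, it is enough to verify (ii) separately for the pairs $(b,0)$ and $(0,d)$.

\begin{prop}\label{Suff}
Condition {\rm(ii)} holds for $(b,0)$ if $b$ has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. It holds for $(0,d)$, with $C_1$ depending on $d$ only through its norm, in each of the following cases:
\begin{itemize}
\item $p<n-1$ and $d\in L^{n/2,\infty}$;
\item $p=n-1$ and $d\in L^r$ for some $r>n/2$;
\item $p>n-1$ and $d\in L^{np/(n+p-1)}$.
\end{itemize}
\end{prop}
\begin{proof}
Set $Z=\sum_I[\dive b-d]^*_{2I}\one_{\Delta_I}$ and $U=\sup_I\|u_f\|_{L^\infty(2I)}\one_{\Delta_I}$. By \eqref{eq:Cacc}, multiplication by $u_f$ has norm at most $C\|u_f\|_{L^\infty(2I)}$ on $W_0^{1,2}(2I)$. Therefore $\|z_f\|_X\leq C\|UZ\|_p$.

Local boundedness and \eqref{eq:G} give $\|u_f\|_{L^\infty(2I)}\leq\fint_{\Delta_I}(|f|+C\ell_IG)$. So $U\leq CMf+CM_1G$, where $M_1$ is the fractional maximal operator of order $1$ on $\partial\Omega$. By the Sobolev embeddings and the corresponding bounds for $M_1$, the quantity $\|f\|_{W^{1,p}}$ controls the norm of $U$ in $L^{\frac{(n-1)p}{n-1-p},p}$ if $p<n-1$, in every $L^s$ with $s<\infty$ if $p=n-1$, and in $L^\infty$ if $p>n-1$. By H\"older's inequality and Lemma~\ref{Mult}, it suffices that $Z$ belongs, respectively, to $L^{n-1,\infty}$, to $L^s$ for some $s>n-1$, or to $L^p$.

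For $(b,0)$ we have $[\dive b]^*_{2I}\leq C\omega(\ell_I)$, so $Z$ is bounded. For $(0,d)$ we have $[d]^*_{2I}\leq C\ell_I(\fint_{2I}|d|^{2_*})^{1/2_*}$, hence
\[
Z(\xi)\leq C\int_\Omega|x-\xi|^{1-n}\big(M(|d|^{2_*})(x)\big)^{1/2_*}\,dx.
\]
For $1<r<n$, the Riesz potential of order $1$ maps $L^r(\bR^n)$ to $L^{(n-1)r/(n-r)}(\sigma)$ \cite[Theorem 7.2.2]{AH}. By interpolation, it also maps $L^{n/2,\infty}$ to $L^{n-1,\infty}(\sigma)$. Since $2_*<n/2$, this gives all three cases.
\end{proof}

\subsection{Square Dini coefficients}
The next statement is a combination of known results. We need it in the dimensions $n$ and $n+1$.

\begin{prop}\label{SqDini}
If $A$ satisfies \eqref{eq:Dini}, then $\cL_0$ has property $(R_p)$ for $1<p<2+\e$. The constants depend on $n,\lambda,\omega$ and the Lipschitz character of $\Omega$, and the $(R_p)$ constant also depends on $p$.
\end{prop}
\begin{proof}
We use three theorems.
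\begin{enumerate}[1.]
\item Consider in $\bR^n_+$ a matrix that is independent of $x_n$ and close in $L^\infty$ to a real symmetric elliptic matrix that is independent of $x_n$. Then each $f\in L^2$ is the boundary value of a unique solution with $\sup_t\|u(\cdot,t)\|_2<\infty$, and this supremum is at most $C\|f\|_2$ \cite{AAAHK}.
\item In $\bR^n_+$, property $(D_2)$ persists under perturbations $E$ of the matrix for which the measure $x_n^{-1}\sup_{B_{x_n/4}(x)}|E|^2\,dx$ has small Carleson norm, in terms of the ellipticity and the $(D_2)$ constant. See \cite{FKP}, and \cite[Theorem 1.2]{DFM} for nonsymmetric matrices.
\item In a Lipschitz domain, if $\delta(x)^{-1}(\operatorname{osc}_{B_{\delta(x)/2}(x)}A)^2\,dx$ is a Carleson measure, then $(D_{p'})$ for $\cL_0^t$ implies $(R_p)$ for $\cL_0$ \cite{DHP}; see also \cite{MPT}.
\end{enumerate}
We also use the standard facts that $(D_2)$ is equivalent to the reverse H\"older inequality with exponent $2$ for the Poisson kernel, and that it implies $(D_{p'})$ for $1<p<2+\e$.

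The operators in 1 have property $(D_2)$. Indeed, for $f\in C_c$ the solution given by elliptic measure is $O(|x|^{2-n-\alpha})$ at infinity. Since $n\geq3$, it lies in the uniqueness class. So $|u(x)|\leq Cx_n^{(1-n)/2}\|f\|_2$, which gives the reverse H\"older inequality.

Fix $\xi\in\partial\Omega$ and a small $\rho$. Let $\Omega'$ be a Lipschitz graph domain that agrees with $\Omega$ in $B_{2\rho}(\xi)$. In $\Omega'$ set $A'=A^t(\xi)+\eta(A^t-A^t(\xi))$, where $\eta$ is a cutoff between $B_\rho(\xi)$ and $B_{2\rho}(\xi)$. Subtract the antisymmetric part of $A^t(\xi)$, which does not change the equation, and flatten $\Omega'$ by a vertical shear. Call the resulting matrix $\hat A(x',x_n)$. Then $\hat A(x',0)$ is within $C\omega(\rho)$ of a symmetric elliptic matrix independent of $x_n$. The difference $\hat A(x',x_n)-\hat A(x',0)$ is bounded by $C\omega(\min\{x_n,\rho\})$ and vanishes for $|x'-\xi'|>2\rho$. So its Carleson norm is at most $C\int_0^\rho\omega(t)^2\,dt/t$. For small $\rho$, 1 and 2 give $(D_2)$ for $A'$ in $\Omega'$.

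By the comparison principle (see \cite[Section 1]{KKPT}), the elliptic measures of $A'$ in $\Omega'$ and of $A^t$ in $\Omega$ are comparable near $\xi$. Covering $\partial\Omega$, we obtain $(D_2)$ for $\cL_0^t$. The proposition now follows from 3.
\end{proof}

To reach the square Dini condition for $b$, we make $b$ a part of the principal matrix. This is a variant of Agmon's device of adding a variable \cite{Agmon}.

\begin{lemma}\label{Lift}
If $b$ is bounded and \eqref{eq:Dini} holds, then {\rm(ii)} holds for $(b,0)$ and $1<p<2+\e$. The constants depend on $\|b\|_\infty$ and on the quantities in Proposition~\ref{SqDini}.
\end{lemma}
\begin{proof}
For $(x,s)\in\Omega\times(\bR/2\pi\mathbb Z)$, consider the bounded elliptic matrix
\[
\tilde A(x,s)=\begin{pmatrix}A(x)&b(x)\\-b(x)^t&1\end{pmatrix}.
\]
After a translation, $\Omega\subseteq\{1<x_n<3\}$. The map $(x,s)\mapsto(x',x_n\cos s,x_n\sin s)$ is smooth and bi-Lipschitz near the closure of $\Omega\times(\bR/2\pi\mathbb Z)$. It takes this set onto a bounded Lipschitz domain in $\bR^{n+1}$, and it takes $\tilde A$ to an elliptic matrix with modulus of continuity $C(\omega(t)+t)$. So Proposition~\ref{SqDini} applies to $\tilde A$.

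Let $f$ be real and Lipschitz. By uniqueness and translation invariance in $s$, the variational solution for $\tilde A$ with data $f(x)e^{is}$ has the form $u(x)e^{is}$. Here $u\in W^{1,2}(\Omega)$ has trace $f$, and
\[
-\dive(A\nabla u+ibu)+ib\nabla u+u=0,\qquad\|\N(\nabla u)\|_p\leq C\|f\|_{W^{1,p}}.
\]
Write $u=u_f+v+iw$ with real $v,w\in H$. Then $\|v\|_X+\|w\|_X\leq C\|f\|_{W^{1,p}}$, by Lemma~\ref{NT} and $(R_p)$ for $\cL_0$. The imaginary part of the equation is $\cL_0w+w=(u_f+v)\dive b$. Therefore
\[
z_f=w+\cG w+\cG\big({-\dive(bv)}+b\nabla v\big).
\]
Lemma~\ref{Sweep} gives $\|z_f\|_X\leq C\|f\|_{W^{1,p}}$, and Lemma~\ref{Mult} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Take $\e<1$ small enough for Proposition~\ref{SqDini} and Lemma~\ref{Lift}. If $n=3$, we also require that $3p/(p+2)\leq r$ for $p<2+\e$. Then $\cL_0$ has property $(R_p)$, and (ii) holds by Lemma~\ref{Lift} and Proposition~\ref{Suff}.

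If $n=3$, then (H1) holds. If $n\geq4$, then (H2) holds, with $(\beta,\gamma)=(0,c-b)$ when $d\geq\dive b$, and $(\beta,\gamma)=(b-c,0)$ when $d\geq\dive c$. For the last statement, let $F$ be the gradient of the Newtonian potential of $d_-$, so that $\dive F=d_-$ and $\|F\|_n\leq C\|d_-\|_{n/2}$. Then (H2) holds for $p\leq2$, with $(\beta,\gamma)=(b+F,0)$. In every case Theorem~\ref{Reg} applies.
\end{proof}

\subsection{The \texorpdfstring{$D_{p'}$}{Dp'} Dirichlet problem}
\begin{proof}[Proof of Theorem~\ref{Dir}]
We begin with two observations. First, for $w\in L^2_{\loc}(\Omega)$,
\begin{equation}\label{eq:dual}
\|\N w\|_{p'}\leq C\sup\Big\{\int w\psi:\ \psi\in L^2(\Omega)\text{ compactly supported},\ \|\psi\|_Y\leq1\Big\}.
\end{equation}
This follows from Lemma~\ref{Seq}(c) and \eqref{eq:Ysum}, by taking $\psi=\sum y_I\ell_I^{-1}\av w_I^{-1}w\one_I$, where we sum over the cubes with $\av w_I\neq0$. Second, \eqref{eq:Garding} and \eqref{eq:comm2}, applied to $\cL^t$, show that solutions of $\cL^tu=0$ in $\Omega$ satisfy
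\begin{equation}\label{eq:Cacc2}
[u]_I\leq C'\ell_I^{-1}\av u_{2I},
\end{equation}
with $C'$ independent of $u$ and $I$.

\emph{Existence.} Assume (i), and let $f$ be Lipschitz. Let $u_0\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ solve $\cL_0^tu_0=0$ with boundary values $f$. Since $\cL^tu_0\in H^*$, there is $w\in H$ such that $u=u_0+w$ solves $\cL^tu=0$. By Lemma~\ref{NT}, $u\to f$ nontangentially.

For $\psi$ as in \eqref{eq:dual}, let $v=\cT^{-1}\cG\psi$. The formula for $\cT^{-1}$ in the proof of Theorem~\ref{Inv} shows that $v\in X\cap H$. Also $\cL v=\psi$ and $\|v\|_X\leq C$. Since $B(v,u)=0$, we have $\int w\psi=B(v,w)=-\sum_IB_I(v,u_0)$. By \eqref{eq:prod2}, \eqref{eq:Cacc} and Carleson's lemma,
\[
\Big|\int w\psi\Big|\leq C\sum_Im_I\ell_I^{n-1}[v]_{4I}\av{u_0}_{8I}\leq C\|v\|_X\|\N u_0\|_{p'}\leq C\|f\|_{p'}.
\]
This proves \eqref{eq:Dp}. For $f\in L^{p'}$ we approximate by Lipschitz functions. The solutions converge in $W^{1,2}_{\loc}(\Omega)$ by \eqref{eq:Cacc2}, and \eqref{eq:Dp} shows that the limit converges to $f$ nontangentially.

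\emph{Uniqueness.} Assume (i). Suppose that $\cL^tu=0$, $\N u\in L^{p'}$ and $u\to0$ nontangentially. Let $\psi$ and $v$ be as above. For small $\rho$ we have $\int u\psi=B(v,\chi_\rho u)$, while $B(\chi_\rho v,u)=0$. So \eqref{eq:layer} and \eqref{eq:Cacc2} give
\[
\Big|\int u\psi\Big|\leq C'\|v\|_X\Big\|\sup_{\ell_I\leq C\rho}\av u_I\one_{\Delta_I}\Big\|_{p'}.
\]
This tends to $0$ with $\rho$ by dominated convergence. Hence $u=0$.

\emph{Necessity.} If (i) fails, then $\cL^tw=0$ for some nonzero $w\in H$, because the index is $0$. For $\psi$ as in \eqref{eq:dual}, let $v=\cS^{-1}\cG\psi\in X\cap H$, with $\cS$ from \eqref{eq:S}. Then $\cL v-\cV''v=\psi$. So $|\int w\psi|=|(\cV''v)(w)|\leq C_w\|v\|_X\leq CC_w$. Thus $\N w\in L^{p'}$. Since $w\to0$ nontangentially, uniqueness fails.

The statement about \eqref{eq:sign} is Lemma~\ref{Energy}.
\end{proof}

\section{Examples}\label{sec:ex}
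In all the examples $A$ is the identity matrix, and we drop the normalization of the diameter.

\begin{example}[The square Dini condition on $b$]
Let $\omega$ be a modulus of continuity with $\int_0^1\omega(t)^2\,dt/t=\infty$. Set $a_k=\omega(2^{-k})$, so that $\sum a_k^2=\infty$. Let $\phi$ be smooth, with $\phi(t)=\sinh t$ for $t\leq1$ and $\phi(t)=0$ for $t\geq2$. Then $\psi=\phi''-\phi$ vanishes outside $(1,2)$. In $\Omega=(0,1)^n$ take $c=0$, $d=0$, and
\[
b=e_1\sum_{k\geq1}a_k\psi(2^kx_n)\cos(2^kx_1),\qquad\tilde h=\sum_{k\geq1}2^{-k}a_k\phi(2^kx_n)\sin(2^kx_1).
\]
At each point at most one term of $b$ is nonzero, and $a_k\min\{1,2^kt\}\leq\omega(t)$. So $b$ has modulus of continuity $C\omega$.

We have $\tilde h\in W^{1,2}(\Omega)$ and $-\Delta\tilde h=\dive b$. Hence $h-\tilde h$ is harmonic and vanishes on the open face $\{x_n=0\}$, so it is smooth up to that face. If $\xi$ lies in this face, $\xi\in\Delta_I$ and $\ell_I=2^{-j}$ is small, then
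\[
\partial_n\tilde h=\sum_{k\leq j}a_k\sin(2^k\xi_1)+O(1)\qquad\text{in }I.
\]
These lacunary sums are unbounded for almost every $\xi_1$ \cite[Chapter V, \S6]{Zyg}. So $\N(\nabla h)=\infty$ almost everywhere on the face. By Theorem~\ref{Reg}, $R_2$ is not well posed, although $d\geq\dive c$.
\end{example}

\begin{example}[The case $q=\infty$]
This example is classical; see \cite{KK}. In the unit ball let $b=0$, $d=0$ and $c=nx/|x|^2\in L^{n,\infty}$. Then $d\geq\dive b$, but $u=1-|x|^2$ solves $\cL u=0$ and vanishes on the boundary.
\end{example}

\begin{example}[The potential when $n=3$]
Let $\Omega\subseteq\bR^3$ be any bounded Lipschitz domain. Choose $I_j\in\cW$ with sides $\ell_j\leq2^{-j^5}$, and set
\[
b=c=0,\qquad d=\sum_jj^{-2}\ell_j^{-2}\one_{I_j}.
\]
Then $d\geq0$, and $d$ belongs to $L^{3/2}$, and even to $L^{3/2,1}$. Since $\partial\Omega$ is two dimensional, truncated logarithms give Lipschitz functions $f_j\geq0$ with $f_j=1$ on $\Delta_{I_j}$ and
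\[
\|f_j\|_{W^{1,2}}\leq C(\log(1/\ell_j))^{-1/2}\leq Cj^{-5/2}.
\]
We have $u_{f_j}\geq C^{-1}$ in $I_j$, and Green's function for the Laplacian is at least $(C\ell_j)^{-1}$ in $I_j\times I_j$. Hence $-z_{f_j}=\cG(du_{f_j})\geq C^{-1}j^{-2}$ in $I_j$. For $p=2$ this gives $\|z_{f_j}\|_X\geq C^{-1}j^{-2}$. By Lemma~\ref{Mult}, (ii) fails, so $R_2$ is not well posed.
\end{example}

\begin{example}[The range in (H2)]
Let $p>n-1$, and let $\Omega\subseteq\{x_n>0\}$ be a smooth bounded domain that agrees with the half space near $0$. The Laplacian has property $(R_s)$ in $\Omega$ for all $s\in(1,\infty)$. Take $b=0$, $d=0$ and $c=-tx/|x|^2$ with $t>0$. Then $\dive c\leq0$, so $\cL$ is signed and (i) holds. Condition (ii) holds because $h=0$.

The function $u=x_n|x|^{a-1}$ solves $\cL u=0$ when $a\in(0,1)$ satisfies $a(a+n-2+t)=n-1$. Its boundary values $f$ are smooth, and $\N(\nabla u)(\xi)\approx|\xi|^{a-1}$ near $0$. By Theorem~\ref{Reg}, $u$ is the only solution of $R_{n-1}$ with data $f$. For large $t$ we have $(1-a)p\geq n-1$. Then $\N(\nabla u)\notin L^p$, and $R_p$ has no solution with data $f$.
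\end{example}

\end{document}
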